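\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\V}{\mathbb V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\ue}{\mathsf u}
\newcommand{\fl}{\mathsf f}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Mass lumping revisited]{High-order explicit Galerkin time stepping with one diagonal solve per step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to the mass matrix the Jacobi splitting that Guermond and Minev introduced for the grad-div operator. This gives explicit schemes of arbitrary order that need, per time step, one evaluation of the right-hand side, one product with the mass matrix and one diagonal solve. They are stable under the usual CFL scaling and keep the convergence rate of the consistent Galerkin method. We prove this for wave equations discretized in any conforming space, and for smooth solutions of symmetrizable conservation laws discretized with continuous elements of high degree.
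\end{abstract}

\maketitle

\section{Introduction}
In \cite{GM17}, Guermond and Minev uncoupled the velocity components of an artificial compressibility scheme. They took the grad-div operator at the old time level, added a dominating diagonal operator acting on the time increment, and recovered the lost accuracy by defect correction. In this paper we apply that idea to the coupling created by the mass matrix in explicit Galerkin methods. The question is the following. \emph{Given a conforming space of arbitrary degree on a general mesh, is there a stable scheme that inverts only a diagonal matrix, uses a number of sparse products per step independent of the mesh size, and keeps the order of the Galerkin method?}

Partial answers are known. Nodal quadrature works for tensor-product spectral elements. On simplices it requires enriched elements, which have been found one degree at a time (see \cite{CJRT}, and \cite{GMV} for tetrahedra up to degree four). For splines, row-sum lumping is second order whatever the degree \cite{CRBH,VSB}, and approximate dual bases restore the accuracy in experiments at the price of a nonsymmetric formulation \cite{NHES}. The closest work keeps the space and corrects the lumping by a fixed number of Jacobi sweeps. It includes the Neumann series of \cite{GP}, the multicorrector schemes of \cite{EHHR}, and the deferred correction method of \cite{Abg}; see \cite{ZTR} for a recent use of the latter. Losses of order with cubic Bernstein elements have been reported for this approach \cite{MT,MTRA}. Iterating until the discretization error is reached costs $O(\log h^{-1})$ sweeps per step. To our knowledge, no scheme has been proved to answer the question in general.

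We show that the answer is yes, and that a single sweep per step is enough. The sweep is started from a prediction that has arbitrary order and yet almost no amplification. The analysis covers non-commuting operators, variable coefficients and nonlinear problems, and its constants do not depend on the quality of the diagonal approximation once the time step is scaled accordingly.

Several ingredients come from elsewhere. Starting a few iterations from extrapolated data goes back, for parabolic problems, to \cite{DDE,BPST}, and one corrector step per time step is used in molecular dynamics \cite{Kol}. Powers of the filter $F$ below appear in the implicit-explicit methods of \cite{RSSZ}. Absorbing perturbations in a high-order dissipation is an idea of Kreiss \cite{Kre}. The spatial estimates in Section~\ref{sec:cl} follow \cite{BEF,ZS}.

\section{Preliminaries}
\subsection{Formulation of the problem}
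Let $\V$ be a finite-dimensional Galerkin space with mass matrix $M$. We identify functions with coefficient vectors and set $(u,v)=v^{\mathsf T}Mu$ and $|u|^2=(u,u)$. We consider
\begin{equation}\label{ode}
Mu'=\cN(t,u),\qquad\text{that is,}\qquad u'=f(t,u):=M^{-1}\cN(t,u).
\end{equation}
Let $D$ be a diagonal matrix with $\kappa^{-1}D\le M\le D$. For a nonnegative basis that sums to one, such as a Bernstein or B-spline basis, $D$ can be the matrix of row sums, since then
\begin{equation}\label{rowsum}
v^{\mathsf T}(D-M)v=\tfrac12\sum_{i,j}M_{ij}(v_i-v_j)^2 .
\end{equation}
For other bases one takes a multiple of the diagonal of $M$. For the standard spaces $\kappa$ is independent of the mesh size. On affine simplices, for instance, it can be computed on the reference element \cite{Wat}. The matrix $J:=I-D^{-1}M$ is self-adjoint for $(\cdot,\cdot)$, with spectrum in $[0,1-\kappa^{-1}]$. Sections~\ref{sec:split} and~\ref{sec:err} use only that $\V$ is a finite-dimensional Hilbert space and that
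\[
\|J\|\le\varrho<1 .
\]

Let $\tau$ be the time step and $t_n=n\tau$. For a sequence $x$ in $\V$ we set $(zx)^n=x^{n-1}$ and $\delta=1-z$. A power series $k=\sum_{j\ge0}k_jz^j$, with scalar or operator coefficients, acts on sequences by convolution. We write $\|x\|^2=\sum_{n\in\mathbb Z}|x^n|^2$ and $\|x\|_N^2=\sum_{n\le N}|x^n|^2$.

\subsection{Corrections without memory}
Doing $\nu$ Jacobi sweeps from a zero guess replaces $M$ by $M_\nu:=M(I-J^\nu)^{-1}$. No fixed $\nu$ is enough, even on a uniform mesh.

\begin{proposition}\label{prop:cold}
Let $\V$ consist of the continuous $2\pi$-periodic piecewise cubics on a uniform mesh of size $h$, with the Bernstein basis and row-sum lumping. Let $A$ be the stiffness matrix of $-\partial_{xx}$. For each $\nu\ge1$ there is $c_\nu>0$ such that the first positive eigenvalue of $Av=\lambda M_\nu v$ is at most $1-c_\nu h^2$ for small $h$. The exact eigenvalue is $1$.
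\end{proposition}
\begin{proof}
Let $v$ be the Lagrange interpolant of $\sin x$ minus its mean, and let $m_j=(J^jv,v)$. We have $M-MD^{-1}M\le D-M$, and neighboring coefficients of $v$ differ by $O(h)$. Hence \eqref{rowsum} gives $m_1\le Ch^2$.

Consider the basis function $3s(1-s)^2$ on the cell $x+h[0,1]$. The corresponding coefficients of $v$ and $D^{-1}Mv$ are $v(x)+\frac13hv'(x^+)$ and $v(x)+\frac25hv'(x^+)+O(h^2)$. That of $Jv$ is therefore $-\frac h{15}\cos x+O(h^2)$, and $m_2=|Jv|^2\ge ch^2$. Jensen's inequality for the spectral measure of $J$ gives $m_\nu\ge m_1(m_2/m_1)^{\nu-1}$. Since $m_1\ge m_2$, we get $m_\nu\ge c_\nu'h^2$.

Finally $M_\nu\ge M(I+J^\nu)$, and $v$ is $M_\nu$-orthogonal to the constants because $J1=0$. The eigenvalue is thus at most $\|v'\|_{L^2}^2/(|v|^2+m_\nu)=(\pi+O(h^3))/(\pi+m_\nu+O(h^4))$.
\end{proof}

\section{Splitting of the mass operator}\label{sec:split}
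\subsection{The Jacobi ansatz}
Let $w^n$ approximate $\tau u'(t_n)$, and let $\hat w^n=(Hw)^n$ be a prediction of $w^n$ from earlier values. We replace $Mw^n$ by $M\hat w^n+D(w^n-\hat w^n)$. For $H=z$ this is the Jacobi ansatz of \cite{GM17}, and the defect $(D-M)\delta w$ is first order relative to $w$.

Polynomial extrapolation, $H=1-\delta^k$, reduces the defect but is unstable for $k\ge3$ as soon as $J$ has an eigenvalue $j>\frac12$. This already happens for linear elements in one dimension. Indeed, for $f=0$ the characteristic equation $1-j+j\delta^k=0$ has the root $\delta=\chi e^{i\pi/k}$ with $0<\chi<1\le2\cos(\pi/k)$. Then $|z|<1$, and the mode $z^{-n}$ grows. We shall instead correct the defect $\delta w$ by a slowly varying estimate of it.

\subsection{The scheme}
Fix $m\ge1$ and set
\[
p=2m-1,\qquad \theta=4^{-m-1}(1-\varrho),\qquad\beta=1-\theta,\qquad\ell=\tau/\theta .
\]
The order will be $p$, and $\ell$ is the duration of the memory. Let $\gamma_j$ be the Adams--Bashforth coefficients, defined by $\sum_j\gamma_js^j=-s/((1-s)\log(1-s))$. We introduce
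\begin{equation}\label{symbols}
F=\frac{\delta}{1-\beta z},\qquad
H=z+\theta z\sum_{j=1}^{2m}F^j,\qquad
\sigma=z\sum_{j=0}^{2m}\gamma_j\delta^j+(-1)^{m-1}zF^{p}.
\end{equation}
For $n\ge1$ the scheme is
\begin{equation}\label{scheme}
\left\{
\begin{aligned}
&u^n=u^{n-1}+(\sigma w)^n,\qquad \hat w^n=(Hw)^n,\\
&w^n=\hat w^n+(I-J)\big(\tau f(t_n,u^n)-\hat w^n\big).
\end{aligned}\right.
\end{equation}
It is explicit because $\sigma$ and $H$ contain the factor $z$. For \eqref{ode} the second line reads
\[
D(w^n-\hat w^n)=\tau\cN(t_n,u^n)-M\hat w^n .
\]
The filtered values obey $(F^jw)^n=\beta(F^jw)^{n-1}+(\delta F^{j-1}w)^n$, so only $O(p)$ vectors are stored.

The starting data are given by a $\V$-valued polynomial $Y$ of degree at most $p$. We set $u^0=Y(0)$ and $w^n=\tau Y'(t_n)$ for $n\le0$. On polynomial sequences $F=\sum_{i\ge0}(-\beta)^i(\delta/\theta)^{i+1}$ is a finite sum, which gives the initial filtered values. We measure $Y$ by $[Y]:=\sum_{j=0}^p\ell^j|Y^{(j)}(0)|$.

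For a power series $k$ we put $\|k\|_{(i)}=\sum_j\|k_j\|(1+\theta j)^i$. These norms are submultiplicative. By Young's inequality, $\|k\|_{(0)}$ bounds the action of $k$ on $\ell^1$, $\ell^2$ and $\ell^\infty$ sequences, also when they are restricted to $n\le N$. In the next two lemmas $C$ depends only on $p$.

\begin{lemma}\label{lem:pred}
We have $1-H=\delta F^{2m}$ and $\|F\|_{(p)}+\|\sigma\|_{(p)}+\theta\|(1-\beta z)^{-1}\|_{(p)}\le C$. The series $Q:=(I-HJ)^{-1}$ satisfies
\begin{equation}\label{Q}
\|Q\|_{(0)}\le\theta^{-1},\qquad Q(I-J)=I-\delta F^{2m}QJ .
\end{equation}
\end{lemma}
\begin{proof}
Since $F=1-\theta z/(1-\beta z)$, we have $\|F\|_{(0)}=2$ and $\delta(1-F)=\theta zF$. Hence $H-z=\delta(1-F^{2m})$, which is the first claim. The second follows from $\sum_j\beta^j(1+\theta j)^p\le C/\theta$. Next,
\[
\|HJ\|_{(0)}\le\varrho\,(1+2^{2m+1}\theta)\le(1+\varrho)/2 ,
\]
so the Neumann series gives $\|Q\|_{(0)}\le2/(1-\varrho)\le\theta^{-1}$. The last identity comes from $I-J=(I-HJ)-(1-H)J$.
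\end{proof}

The last term of $\sigma$ provides dissipation on the time scale of the memory. To quantify it, let $\Xi:=F^m/\delta=F^{m-1}/(1-\beta z)$, so that $\|\Xi\|_{(1)}\le C/\theta$.

\begin{lemma}\label{lem:diss}
We have $\sigma=\frac12(1+z)+\delta q$, where $\|q\|_{(1)}\le C/\theta$ and
\[
\Real q\ge\theta|\Xi|^2-C\theta^{-1}|F|^{2m}\qquad\text{on } |z|=1 .
\]
\end{lemma}
\begin{proof}
Let $\sigma_0$ be the polynomial part of $\sigma$ in \eqref{symbols}, and let $a=1-\beta z$. Then $q=q_0+q_1$, where $q_0=(\sigma_0-\frac12(1+z))/\delta$ is a polynomial and $q_1=(-1)^{m-1}zF^{2m-2}/a$. This gives the norm bound.

Let $z=e^{-i\omega}$ with $0<|\omega|\le\pi$. Then $\theta\le|a|\le2$, so $|\delta|\le2|F|$. Since $\sigma_0=\delta/(i\omega)+O(\omega^{2m+1})$ and $(1+z)/\delta$ is purely imaginary, $|\Real q_0|\le C\omega^{2m}\le C|F|^{2m}$. The identity $\delta^2=-z|\delta|^2$ gives
\[
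q_1=|\Xi|^2\,|a|\,\zeta,\qquad \zeta:=z^m(|a|/a)^{2m-1},\qquad|\zeta|=1 .
\]
From $a-\theta=\beta\delta$ we get $\big|a/|a|-1\big|\le2|F|$. Hence $|\zeta-1|\le6m|F|$ and $\Real\zeta\ge1-18m^2|F|^2$. We conclude with $|a|\ge\theta$ and $|\Xi|^2|a||F|^2=|F|^{2m}/|a|$.
\end{proof}

\subsection{Stability}
Let $B(t)$ and $S(t)$, $0\le t\le T$, be operators on $\V$, with $S(t)$ self-adjoint. They will be the linearization of $-f$ and its symmetrizer. Let $|\cdot|_*$ be a seminorm, which accounts for a possible spatial stabilization. We assume that there are $\Lambda>0$, $L\in[0,\Lambda]$ and $\bar s\ge1$ such that, for all $\xi\in\V$ and all $t,t'$,
\begin{equation}\label{A}
\left\{
\begin{aligned}
&\|B(t)\|\le\Lambda,\qquad I\le S(t)\le\bar sI,\qquad|\xi|_*^2\le\Lambda|\xi|^2,\\
&\|B(t)-B(t')\|\le L\Lambda|t-t'|,\qquad\|S(t)-S(t')\|\le L|t-t'|,\\
&(B(t)\xi,S(t)\xi)\ge|\xi|_*^2-L|\xi|^2 .
\end{aligned}\right.
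\end{equation}
For a linear autonomous dissipative problem one takes $S=I$ and $L=0$. Until the end of Section~\ref{sec:err}, the positive constants $c$ and $C$ depend only on $p$ and $\bar s$.

We write $B^n=B(t_n)$ and $S^n=S(t_n)$. If $k$ is a scalar series and $\|X^n-X^{n'}\|\le\Gamma\tau|n-n'|$, then Young's inequality and $j\tau\le\ell(1+\theta j)$ give the commutator estimate
\begin{equation}\label{comm}
\|k(Xx)-X(kx)\|_N\le\Gamma\ell\,\|k\|_{(1)}\|x\|_N,\qquad N\le\infty .
\end{equation}

\begin{theorem}\label{thm:stab}
There are $c$ and $C$ with the following property. Assume \eqref{A}, $\tau\Lambda\le c\theta$ and $T\ge\ell$. Let $u,w,b,g,\varphi,\psi$ vanish for $n\le0$ and satisfy, for $0<t_n\le T$,
\begin{equation}\label{pert}
\delta u=\sigma w+\varphi,\qquad(I-HJ)w=(I-J)b+\psi,\qquad b^n=\tau(g^n-B^nu^n),
\end{equation}
where $|(g^n,S^n\xi)|\le(L|u^n|+\varepsilon_0)|\xi|+\varepsilon_1|\xi|_*$ for all $\xi\in\V$. Then
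\[
\max_{t_n\le T}|u^n|\le Ce^{CLT}E,\qquad E:=\sum_{t_n\le T}\big(|\varphi^n|+\theta^{-1}|\psi^n|\big)+T\varepsilon_0+T^{\frac12}\varepsilon_1 .
\]
\end{theorem}
\begin{proof}
Set $\mu=\ell\Lambda\le c\le1$, and note that $L\ell\le\mu$.

\emph{Step 1: a representation of $u$.} Taking $\xi=(S^n)^{-1}g^n$ gives
\begin{equation}\label{gb}
|g^n|\le L|u^n|+\varepsilon_0+\Lambda^{\frac12}\varepsilon_1,\qquad\text{hence}\qquad\theta^{-1}|b^n|\le2\mu|u^n|+E .
\end{equation}
By \eqref{Q}, $w=b-\delta F^{2m}QJb+Qψ$. Let $v$ and $\Psi$ be the sequences of partial sums of $b$ and of $\varphi+\sigma Q\psi$, and let $K=\sigma QJ$. Then
\begin{equation}\label{rep}
u=\sigma v-F^{2m}Kb+\Psi,\qquad\|K\|_{(0)}\le C\theta^{-1},\qquad\sum_{t_n\le T}|\delta\Psi^n|\le CE .
\end{equation}
Put $\bar v_N=\max_{n\le N}|v^n|$. For $c$ small enough, \eqref{gb} and \eqref{rep} yield
\begin{equation}\label{sup}
\max_{n\le N}|u^n|\le C(\bar v_N+E),\qquad\theta^{-1}\max_{n\le N}|b^n|\le C(\mu\bar v_N+E).
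\end{equation}
Fix $N$ with $t_N\le T$, and let $G=L\tau\sum_{n=1}^N(\bar v_n^2+E^2)$. By \eqref{sup} and $L\ell\le1$,
\begin{equation}\label{G}
L\tau\big(\|u\|_N^2+\|v\|_N^2+\theta^{-2}\|b\|_N^2\big)+\theta^{-1}(L\ell)^2\|b\|_N^2\le CG .
\end{equation}
Let $\tb^n=b^n$ for $n\le N$ and $\tb^n=0$ for $n>N$. We extend $B^n$ and $S^n$ by constants outside $1\le n\le N$, and we define the finite quantities
\[
\cD^2=\theta\|\Xi\tb\|^2,\qquad\cX^2=\theta^{-1}\|F^m\tb\|^2 .
\]

\emph{Step 2: the dissipation $\cD$ controls $\cX$.} By \eqref{rep},
\[
F^mu=\sigma\,\Xi b-F^{2m}K\,F^mb+\Xi\,\delta\Psi .
\]
The coefficients of $\Xi$ have $\ell^2$ norm at most $C(1-\beta^2)^{-1/2}\le C\theta^{-1/2}$. Therefore
\[
\theta\|F^mu\|_N^2\le C(\cD^2+\cX^2+E^2).
\]
Applying \eqref{comm} to $B$ gives
\[
\|F^mb\|_N\le\mu\theta\|F^mu\|_N+C\mu L\tau\|u\|_N+C\tau\|g\|_N .
\]
By \eqref{gb}, $\theta^{-1}\tau^2\|g\|_N^2\le C(\ell L^2\tau\|u\|_N^2+\ell T\varepsilon_0^2+\mu T\varepsilon_1^2)\le C(G+E^2)$. Hence
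\[
\theta^{-1}\|F^mb\|_N^2\le C\mu^2(\cD^2+\cX^2)+C(E^2+G).
\]
It remains to treat $n>N$. If $k_j$ are the coefficients of $F^m$, then
\[
\sum_{n>N}|(F^m\tb)^n|^2\le\max_{n\le N}|b^n|^2\sum_{i\ge1}\Big(\sum_{j\ge i}|k_j|\Big)^2
\le\max_{n\le N}|b^n|^2\,\|F^m\|_{(0)}\sum_jj|k_j|\le\frac C\theta\max_{n\le N}|b^n|^2 .
\]
We add the two parts, use \eqref{sup}, and absorb $C\mu^2\cX^2$ by taking $c$ small. This gives
\begin{equation}\label{X}
\cX^2\le C\mu^2(\cD^2+\bar v_N^2)+C(E^2+G).
\end{equation}

\emph{Step 3: the energy balance.} Let $\mathcal I=\sum_{n\le N}(S^nb^n,u^n)$. By \eqref{A}, the assumption on $g$ and \eqref{sup},
\begin{equation}\label{upper}
\mathcal I\le\tau\sum_{n=1}^N\big(2L|u^n|^2+\varepsilon_0|u^n|+\varepsilon_1|u^n|_*-|u^n|_*^2\big)\le C(G+E\bar v_N+E^2).
\end{equation}
On the other hand, \eqref{rep} and Lemma~\ref{lem:diss} give $u=\frac12(1+z)v+qb-F^{2m}Kb+\Psi$. Accordingly $\mathcal I=\mathcal I_1+\mathcal I_2-\mathcal I_3+\mathcal I_4$. By causality, the sums $\mathcal I_2$ and $\mathcal I_3$ can be taken over $\mathbb Z$ with $\tb$ in place of $b$.

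Since $b=\delta v$, the first sum telescopes:
\[
\mathcal I_1=\tfrac12(S^Nv^N,v^N)-\tfrac12\sum_{n\le N}\big((S^n-S^{n-1})v^{n-1},v^{n-1}\big)\ge\tfrac12|v^N|^2-CG .
\]

For the second sum, let $R^n=(S^n)^{1/2}$ and $x=R\tb$. Since $S\ge I$, we have $\|R^n-R^{n'}\|\le\|S^n-S^{n'}\|$, so \eqref{comm} applies to $R$ with $\Gamma=L$. Together with Parseval's identity and Lemma~\ref{lem:diss}, it gives
\[
\mathcal I_2=\sum_n(x^n,(Rq\tb)^n)\ge\theta\|\Xi x\|^2-C\theta^{-1}\|F^mx\|^2-CL\tau\theta^{-2}\|\tb\|^2 .
\]
Again by \eqref{comm},
\[
\|\Xi\tb\|\le\|R\,\Xi\tb\|\le\|\Xi x\|+CL\ell\theta^{-1}\|\tb\|,\qquad\|F^mx\|\le C\|F^m\tb\|+CL\ell\|\tb\| .
\]
With \eqref{G} we obtain $\mathcal I_2\ge\frac12\cD^2-C\cX^2-CG$.

For the third sum, Parseval's identity lets us place one factor $|F|^m$ on each argument:
\[
|\mathcal I_3|\le\|K\|_{(0)}\|F^m(S\tb)\|\,\|F^m\tb\|\le C\theta^{-1}\big(\|F^m\tb\|+L\ell\|\tb\|\big)\|F^m\tb\|\le C\cX^2+CG .
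\]

For the last one we sum by parts:
\[
|\mathcal I_4|=\Big|(v^N,S^N\Psi^N)-\sum_{n\le N}\big(v^{n-1},\delta(S\Psi)^n\big)\Big|\le CE\bar v_N+CG .
\]

\emph{Step 4: conclusion.} Combining these four bounds with \eqref{X} and \eqref{upper}, we find
\[
|v^N|^2+\cD^2\le C\mu^2(\cD^2+\bar v_N^2)+C(E\bar v_N+E^2+G).
\]
For small $c$ the term $C\mu^2\cD^2$ is absorbed. The rest of the right-hand side is nondecreasing in $N$, so it also bounds $\bar v_N^2$. After a further absorption,
\[
\bar v_N^2+E^2\le CE^2+CL\tau\sum_{n=1}^N(\bar v_n^2+E^2).
\]
Since $L\tau\le c$, the term $n=N$ can be moved to the left. The discrete Gronwall lemma and \eqref{sup} finish the proof.
\end{proof}

\section{Error estimates}\label{sec:err}
We compare the output of \eqref{scheme} with a trajectory $y\in W^{p+1,1}(0,T;\V)$, typically a projection of the solution of a partial differential equation. We write
\[
f(t,y(t)+e)-f(t,y(t))=-B(t)e+\cR(t,e),
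\]
and we assume that, for some $\eta\in(0,\infty]$ and all $\xi\in\V$,
\begin{equation}\label{B}
\left\{
\begin{aligned}
&|(\cR(t,e),S(t)\xi)|\le L|e|\,|\xi|\qquad\text{whenever } |e|\le\eta,\\
&|(y'(t)-f(t,y(t)),S(t)\xi)|\le\varepsilon_0|\xi|+\varepsilon_1|\xi|_* .
\end{aligned}\right.
\end{equation}
Let $Y_0$ be the Taylor polynomial of degree $p$ of $y$ at $t=0$.

\begin{theorem}\label{thm:err}
Assume \eqref{A}, \eqref{B}, $\tau\Lambda\le c\theta$ and $T\ge\ell$. Then the solution of \eqref{scheme} satisfies
\begin{equation}\label{err}
\max_{0\le t_n\le T}|u^n-y(t_n)|\le Ce^{CLT}\Big([Y-Y_0]+\ell^p\int_0^T|y^{(p+1)}|\,dt+T\varepsilon_0+T^{\frac12}\varepsilon_1\Big),
\end{equation}
provided that the right-hand side does not exceed $\eta$.
\end{theorem}
\begin{proof}
We may redefine $f$ so that $\cR(t,e)=0$ for $|e|>\eta$. Once \eqref{err} is proved for the modified scheme, its iterates never see the modification, and they coincide with the original ones.

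Extend $y$ by $Y_0$ for $t<0$. Set $y^n=y(t_n)$, $d^n=\tau y'(t_n)$, $e^n=u^n-y^n$ and $\omega^n=w^n-d^n$. Split $\omega=\omega_++\omega_-$ into its parts supported in $n\ge1$ and in $n\le0$, and let $e_+$ be the part of $e$ supported in $n\ge1$. Then $(e_+,\omega_+)$ satisfies \eqref{pert} with, for $n\ge1$,
\begin{align*}
g^n&=\cR(t_n,e^n)-\big(y'(t_n)-f(t_n,y^n)\big),\\
\varphi&=(\sigma d-\delta y)+\sigma\omega_-+e^0\mathbf 1_{\{n=1\}},\\
\psi&=-(1-H)Jd+HJ\omega_- .
\end{align*}
The assumption on $g$ holds by \eqref{B}, so it remains to bound $\varphi$ and $\psi$.

Let $\mathcal Y=\int_0^T|y^{(p+1)}|\,dt$. The expressions $\delta^pd$ and $\sigma_0d-\delta y$ have finite stencils and vanish when $y$ is a polynomial of degree $p$. They are therefore zero for $n\le0$. By Taylor's formula, their norms sum over $t_n\le T$ to at most $C\tau^p\mathcal Y$. Moreover,
\[
F^pd=(1-\beta z)^{-p}\delta^pd,\qquad(1-H)d=F^2(1-\beta z)^{1-p}\delta^pd .
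\]
Lemma~\ref{lem:pred} now gives
\[
\sum_{t_n\le T}\big(|(\sigma d-\delta y)^n|+\theta^{-1}|((1-H)d)^n|\big)\le C\ell^p\mathcal Y .
\]

For the starting terms, let $Z=Y-Y_0$. We have $|e^0|\le[Z]$ and $|\omega^{-i}|=\tau|Z'(t_{-i})|\le\theta(1+\theta i)^{p-1}[Z]$ for $i\ge0$. Hence, for any scalar series $k$,
\[
\sum_{n\ge1}|(k\omega_-)^n|\le[Z]\sum_j|k_j|\,\theta j\,(1+\theta j)^{p-1}.
\]
This is at most $C[Z]$ for $k=\sigma$. It is at most $C\theta[Z]$ for $k=H$, because $\|H-z\|_{(p)}\le C\theta$. Theorem~\ref{thm:stab} yields \eqref{err}.
\end{proof}

The choice $y=0$, $S=I$, $L=0$ gives stability for all time.

\begin{corollary}\label{cor:stab}
Let $f(t,u)=-Bu$ with $(B\xi,\xi)\ge0$ for all $\xi$, and let $\tau\|B\|\le c\theta$. Then $\sup_{n\ge0}|u^n|\le C[Y]$, where $c$ and $C$ depend only on $p$.
\end{corollary}

\section{Applications}
\subsection{Wave equations}
Let $W\subset L^2$ be a Hilbert space whose inner product $a(\cdot,\cdot)$, with norm $\|\cdot\|_a$, is the elastic form of an acoustic, elastic or plate model. We consider
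\[
(\ue_{tt},\xi)_{L^2}+a(\ue,\xi)=(\fl,\xi)_{L^2}\qquad\forall\xi\in W .
\]
Let $W_h\subset W$ be any finite-dimensional subspace, with matrices $M$ and $D$ as above and stiffness matrix $A$. Let $P_h$ be the Ritz projection, and let $\omega_h^2$ be the largest eigenvalue of $M^{-1}A$. We apply \eqref{scheme} to the pair $u=(u_1,u_2)$ of displacement and velocity in $\V=W_h^2$, with
\[
|u|^2=\|u_1\|_a^2+\|u_2\|_{L^2}^2,\qquad Ju=\big(0,(I-D^{-1}M)u_2\big),\qquad\varrho=1-\kappa^{-1}.
\]
The first component of $w^n$ is $\tau u_2^n$, so again only $D$ is inverted.

\begin{theorem}
There are $c$ and $C$, depending only on $p$, such that the following holds if $\tau\omega_h\le c/\kappa$. For $\fl=0$ we have $\sup_n|u^n|\le C[Y]$. If $\ue\in W^{p+2,1}(0,T;W)$, $T\ge\ell$ and $y=(P_h\ue,P_h\ue_t)$, then
\[
\max_{0\le t_n\le T}|u^n-y(t_n)|\le C\Big([Y-Y_0]+(\kappa\tau)^p\int_0^T|y^{(p+1)}|\,dt+T\max_{[0,T]}\|\ue_{tt}-P_h\ue_{tt}\|_{L^2}\Big).
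\]
\end{theorem}
\begin{proof}
The operator $Bu=(-u_2,M^{-1}Au_1)$ is skew-adjoint with norm $\omega_h$. The residual $y'-f(t,y)$ has first component zero, and its second component is the $L^2$ projection of $P_h\ue_{tt}-\ue_{tt}$. We apply Corollary~\ref{cor:stab} and Theorem~\ref{thm:err} with $S=I$, $L=0$, $|\cdot|_*=0$ and $\ell=4^{m+1}\kappa\tau$.
\end{proof}

Consider a second-order operator, and Lagrange elements or splines of degree $k$ on quasi-uniform meshes. Then $\omega_h\simeq h^{-1}$. For smooth solutions, $p\ge k+1$ and $Y=Y_0$, the error is $O(h^k)$ in the energy norm. It is $O(h^{k+1})$ in $L^2$ whenever the Ritz projection has that order. These are the rates of the consistent method.

\subsection{Nonlinear conservation laws}\label{sec:cl}
Let $\ue$ be a smooth solution, on the $d$-dimensional torus and for $0\le t\le T$, of
\[
\partial_t\ue+\sum_{j=1}^d\partial_j\fl_j(\ue)=0 .
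\]
The fluxes are smooth near the range of $\ue$, and we set $A_j=\fl_j'(\ue)$. We assume that there is a smooth symmetric matrix field $S_0(x,t)\ge I$ such that every $S_0A_j$ is symmetric. This covers all scalar laws and the compressible Euler equations away from vacuum.

Let $\V$ be the space of continuous piecewise polynomials of degree $k$ on a shape-regular, quasi-uniform simplicial mesh. Let $\Pi$ be the $L^2$ projection onto $\V$, and let $|\cdot|$ be the $L^2$ norm. We use the continuous interior penalty method
\[
(f(u),\chi)=\sum_j(\fl_j(u),\partial_j\chi)-s_h(u,\chi),\qquad s_h(u,\chi)=h^2\sum_{\mathsf e}\int_{\mathsf e}[\![\nabla u]\!]:[\![\nabla\chi]\!],
\]
where $\mathsf e$ runs over the faces and $[\![\cdot]\!]$ is the jump. Let $Y_0$ be the Taylor polynomial of $y=\Pi\ue$. Its coefficients follow from the initial data and the equation, and they are computed only once.

\begin{theorem}
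Let $k>(d+1)/2$, $p\ge k+1$ and $[Y-Y_0]=O(h^{k+\frac12})$. There are $c_0,h_0,C>0$, independent of $h$, $\tau$ and $\kappa$, such that for $h\le h_0$ and $\tau\le c_0h/\kappa$ the scheme \eqref{scheme} is well defined and
\[
\max_{0\le t_n\le T}\|u^n-\ue(t_n)\|_{L^2}\le Ch^{k+\frac12}.
\]
\end{theorem}
\begin{proof}
Write $|\chi|_s^2=s_h(\chi,\chi)$. Besides inverse inequalities we use two standard facts. First, if $\chi$ is continuous and piecewise $H^{k+1}$, with broken seminorm $|\chi|_{k+1,h}$, then
\begin{equation}\label{approx}
|\chi-\Pi\chi|+h^{\frac12}|\chi-\Pi\chi|_s\le Ch^{k+1}|\chi|_{k+1,h}.
\end{equation}
Second, if $\chi$ is a discontinuous piecewise polynomial of degree $k$, then nodal averaging \cite{BE} gives
\begin{equation}\label{avg}
|\chi-\Pi\chi|^2\le Ch\sum_{\mathsf e}\|[\![\chi]\!]\|_{L^2(\mathsf e)}^2 .
\end{equation}
Since $k\ge d/2$, we also have $\|\ue-y\|_{L^\infty}\le Ch$.

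We define $S\xi=\Pi(S_0\xi)$, $|\xi|_*^2=\frac12|\xi|_s^2$, and
\[
(B\xi,\chi)=\sum_j(\partial_j(A_j\xi),\chi)+s_h(\xi,\chi).
\]
The first two lines of \eqref{A} hold with $\Lambda=C/h$ and $L=C$, and $L\le\Lambda$ for small $h$. Let $\zeta=S\xi-S_0\xi$. We have $|S_0\xi|_{k+1,h}\le Ch^{-k}|\xi|$, so \eqref{approx} gives $|\zeta|+h^{1/2}|\zeta|_s\le Ch|\xi|$. The symmetry of $S_0A_j$ and an integration by parts give $|(\partial_j(A_j\xi),S_0\xi)|\le C|\xi|^2$. We also have $[\![\nabla(S_0\xi)]\!]=S_0[\![\nabla\xi]\!]$. Therefore
\[
(B\xi,S\xi)\ge|\xi|_s^2-|\xi|_s|\zeta|_s-C|\xi|^2-Ch^{-1}|\xi|\,|\zeta|\ge|\xi|_*^2-C|\xi|^2,
\]
which is the third line of \eqref{A}. The same facts give $|S\xi|_s\le C(|\xi|_*+h^{1/2}|\xi|)$.

We turn to \eqref{B}, with $\eta=h^{1+d/2}$. If $|e|\le\eta$, then $\|e\|_{L^\infty}\le Ch$, and
\[
|(\cR(t,e),\chi)|=\Big|\sum_j\big(\fl_j(y+e)-\fl_j(y)-A_je,\partial_j\chi\big)\Big|\le C|e|\,|\chi| .
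\]
For the residual, Taylor's formula and \eqref{approx} give
\[
(y'-f(y),\chi)=\Big(\ue-y,\sum_jA_j^{\mathsf T}\partial_j\chi\Big)+s_h(y-\ue,\chi)+O(h^{k+1}|\chi|).
\]
Replacing $A_j$ by its continuous piecewise linear interpolant changes the first term by $O(h^{k+1}|\chi|)$. Its second argument is then a piecewise polynomial of degree $k$, with jumps bounded by $C|[\![\nabla\chi]\!]|$. Since $\ue-y$ is orthogonal to $\V$, \eqref{approx} and \eqref{avg} yield
\[
|(y'-f(y),\chi)|\le Ch^{k+1}|\chi|+Ch^{k+\frac12}|\chi|_s .
\]
With $\chi=S\xi$ we obtain \eqref{B} with $\varepsilon_0=Ch^{k+1}$ and $\varepsilon_1=Ch^{k+1/2}$.

Finally, $\ell=4^{m+1}\kappa\tau\le Ch$, and $\tau\Lambda\le c\theta$ for small $c_0$. The right-hand side of \eqref{err} is $O(h^{k+1/2})$, which is below $\eta$ for small $h$ because $k>(d+1)/2$. Theorem~\ref{thm:err} and \eqref{approx} give the result.
\end{proof}

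With row-sum lumping the scheme is also conservative. Indeed, $1^{\mathsf T}D=1^{\mathsf T}M$ implies $\int w^n=0$ for $n\ge1$, so $\int u^n$ is constant when $\int Y$ is.

\section{Conclusions}
We have shown that the mass matrix need not be inverted to obtain the Galerkin order in explicit time stepping. The Jacobi ansatz of \cite{GM17}, combined with a defect correction drawn from the filtered history, achieves this at every order with one diagonal solve per step. By Proposition~\ref{prop:cold}, no fixed number of sweeps from a zero guess can do the same. The admissible time step is proportional to $(\kappa\Lambda)^{-1}$. Since only $\|J\|<1$ is used, one can instead perform $O(\kappa^{1/2})$ Chebyshev sweeps per step, so that $\varrho\le\frac12$, and remove $\kappa$ from the step restriction. In both cases the work per step is independent of the accuracy sought.

The result is a time stepping method and does not produce a diagonal mass matrix for use in eigenvalue problems. The schemes use a constant step and are slightly dissipative, and the error estimates concern smooth solutions. We have not optimized $\theta$ or $c$, whose proved values decrease quickly with $p$, and we report no computations. The practical range of these parameters remains to be determined.

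\end{document}
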